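\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,ytableau,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\xx}{\mathbf x}
\newcommand{\ww}{\mathbf w}
\newcommand{\uu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bH}{\mathbf H}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathbb D}
\newcommand{\MM}{\mathbb M}
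\newcommand{\sym}{\mathfrak S}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cat}{cat}

\title{Representation Theoretic Bases for the Springer Fibers of the Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a descent monomial basis and a higher Specht basis for the homology of every Springer fiber of type $B$, $C$ or $D$. (For the second basis, the two very even orbits with a given Jordan type are taken together.) Both bases consist of explicit polynomials in Chern classes applied to classes of top degree, and both are indexed using a catabolism algorithm on pairs of tableaux. The second basis splits the homology into irreducible representations of the Weyl group. We also describe all linear relations among the monomials by a determinantal model. The proofs identify Springer cohomology with the multilinear part of a sum of generalized Demazure modules for $\widehat{\mathfrak{sl}}_N$.
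\end{abstract}

\section{Introduction}

The cohomology ring of the type $A$ flag variety is the \emph{coinvariant algebra}
\[R_n=\C[\xx]/(e_1(\xx),\dots,e_n(\xx)),\qquad \xx=\{x_1,\dots,x_n\}.\]
Two of its bases reflect the action of $\sym_n$. The \emph{descent basis} of Garsia--Stanton \cite{GS} consists of monomials whose exponents are cocharge words. The \emph{higher Specht basis} of Ariki--Terasoma--Yamada \cite{ATY} is obtained by applying Young symmetrizers to monomials, and it splits $R_n$ into irreducible modules.

The cohomology of a type $A$ Springer fiber is a quotient $R_\lambda$ of $R_n$ \cite{DP,Tan,GP}. Carlsson--Chou \cite{CC} found a descent basis of $R_\lambda$, and Hanada \cite{Han} indexed it by words with catabolizable insertion tableau. Chou--Hanada \cite{CH} extended it to the $\Delta$-Springer modules. Following Gillespie--Rhoades \cite{GR}, they also conjectured a higher Specht basis, and proved their conjecture for two rows. Three-row and hook shapes are treated by Chou--Gillespie--Hanada \cite{CGH}.

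For a Springer fiber $\BB_e$ of a symplectic or orthogonal group, the starting point of this theory is missing: $H^*(\BB_e)$ is in general not a quotient of the coinvariant algebra. Presentations are known in special cases, such as two Jordan blocks \cite{ES} and certain orbits for which it is such a quotient \cite{KP}. Affine pavings exist \cite{DLP}, but they do not display the action of the Weyl group. Descent bases and higher Specht bases are known for $e=0$ \cite{ABR,ATY,MY}. In this paper we construct both bases for every $e$.

We work with homology, which by a theorem of Kato \cite{Kat} is generated by its top degree under cap product with the Chern classes $x_1,\dots,x_n$. We grade it downward from the top and twist it by the sign character. It is then a direct sum of modules $\HH_\mu$, one for each character of the component group that occurs. Here $\mu=(\mu^0,\mu^1)$ is a bipartition of $n$, and the degree zero part of $\HH_\mu$ is the Specht module $V_\mu$.

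A \emph{letter} is a symbol $C_d$, where $C$ is a row of $\mu^0$ or $\mu^1$ and $d\ge0$ is its \emph{degree}. Let $\ww$ be a word of length $n$ in which each row $C$ is used $|C|$ times. The rows of its letters form a tabloid of shape $\mu$, and hence give a vector of $V_\mu$. Their degrees are the exponents of a monomial in $\xx$. Let $m_\ww\in\HH_\mu$ be this monomial applied to this vector. Schensted insertion attaches to $\ww$ a pair of tableaux $P(\ww)$. In Definition \ref{def:cat} we define a finite set $\Sigma_\mu$ of \emph{catabolizable} pairs by an elementary algorithm, which repeatedly moves the first column of one tableau into the other.

\begin{thma}
The monomials $\{m_\ww : P(\ww)\in\Sigma_\mu\}$ form a basis of $\HH_\mu$.
\end{thma}

For $S\in\Sigma_\mu$ and a standard bitableau $T$ of the same shape, let $\ww(S,T)$ be the word that has the letter $S(\square)$ in position $T(\square)$ for each cell $\square$. With $R(T)$ and $C(T)$ the row and column groups of $T$, set
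\[F_T^S=\varepsilon_T\cdot m_{\ww(S,T)},\qquad \varepsilon_T=\sum_{\tau\in C(T)}\sum_{\sigma\in R(T)}\sgn(\tau)\,\tau\sigma .\]

\begin{thmb}
The elements $\{F_T^S : S\in\Sigma_\mu,\ T\in\SYT(\sh(S))\}$ form a basis of $\HH_\mu$. For each fixed $S$ they are the standard Specht basis of a submodule isomorphic to $V_{\sh(S)}$.
\end{thmb}

In particular one can read off the graded character, that is, the Green functions. Write $\deg(S)$ for the sum of the degrees of the letters of $S$.

\begin{corc}
We have $\displaystyle\Frob_t(\HH_\mu)=\sum_{S\in\Sigma_\mu}t^{\deg(S)}s_{\sh(S)}$.
\end{corc}

Our last result takes the place of Tanisaki's presentation. To each word $\ww$ we attach an explicit $n\times n$ determinant $\Delta_\ww$, which is a polynomial function of a nilpotent matrix and $n$ vectors (Definition \ref{def:det}).

\begin{thmd}
The map $m_\ww\mapsto\Delta_\ww$ is a linear isomorphism from $\HH_\mu$ onto the span of the $\Delta_\ww$.
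\end{thmd}

There is one qualification in type $D$. If $\mu^0=\mu^1$, then $\HH_\mu$ is the sum of the modules of two very even orbits. Theorem A yields a basis of each summand (Remark \ref{rem:even}), but Theorem B concerns their sum. We do not determine the cup product on $H^*(\BB_e)$, and we do not address the type $A$ conjecture of \cite{CH}.

Several ideas in the proofs come from earlier work. The link between catabolism and generalized Demazure crystals is due to Blasiak--Morse--Pun \cite{BMP}, building on \cite{LLM,Jos}. Vertex operators and a conjectural catabolism rule for quivers were introduced by Orr--Shimozono \cite{OS}. Our operators $\bH^0,\bH^1$ are theirs for the cycle of length two, and our algorithm is a column version of their rule in which the letters carry degrees. Under parity restrictions on the Jordan type, Springer multiplicities were expressed by raising operators by Shoji \cite{Sh2}, Waldspurger \cite{Wal} and La \cite{La}. To remove these restrictions we must allow symbols with repeated entries, which leads to unions of Demazure crystals. The bases then come from the triangularity of canonical bases.

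The sections are arranged as follows. \textbf{Section} \ref{sec:bg} states the results we use. \textbf{Section} \ref{sec:tab} defines $\Sigma_\mu$, and \textbf{Section} \ref{sec:comb} realizes it inside a crystal and computes its generating function. \textbf{Section} \ref{sec:frob} shows that this function is the character of $\HH_\mu$. Thus Corollary C is proved first, and it supplies the dimension count. \textbf{Section} \ref{sec:des} proves Theorems A and D, and \textbf{Section} \ref{sec:specht} proves Theorem B.

\section{Background}\label{sec:bg}

\subsection{Bipartitions and Frobenius Character}

Let $W_n$ be the group of signed permutations, and let $\epsilon_h\in W_n$ negate $x_h$. For a bipartition $\nu=(\nu^0,\nu^1)$ of $n$, the irreducible module $V_\nu$ is induced from the product of the Specht modules of $\nu^0$ and $\nu^1$, with sign changes acting by $(-1)^c$ on the factor $\nu^c$. Its Frobenius character is $s_\nu=s_{\nu^0}[Y]s_{\nu^1}[Z]$, and $\Frob_t$ records degree $d$ by $t^d$. We write $\nu'=((\nu^0)',(\nu^1)')$ and $\omega s_\nu=s_{\nu'}$.

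A \emph{bitableau} is a pair $S=(S^0,S^1)$ of semistandard tableaux, drawn in French notation. The set $\SYT(\nu)$ consists of the bitableaux of shape $\nu$ that contain each of $1,\dots,n$ once. For $T\in\SYT(\nu)$ let $1_T=\prod_c\prod_{h\in T^c}(1+(-1)^c\epsilon_h)/2$. Then
\begin{equation}\label{eq:specht}
V_\nu\cong\C W_n\,\varepsilon_T1_T,
\end{equation}
and the standard Specht basis consists of the $\sigma\varepsilon_T1_T$ with $\sigma\in\sym_n$ and $\sigma T$ standard.

On class functions of $W_n$, or of a subgroup $W$, we use the form
\[\langle f,g\rangle_t=\frac1{|W|}\sum_{w\in W}f(w)g(w)\det(1-tw).\]
It is unchanged when $f$ and $g$ are multiplied by the same linear character. For $W_n$, a computation on power sums gives $\langle F,G\rangle_t=\langle\vartheta F,G\rangle$, where the $s_\nu$ are orthonormal for $\langle\,,\rangle$ and
\[\vartheta F=F[Y-tZ,\,Z-tY].\]

\subsection{Springer Modules and Symbols}

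Let $G$ be $SO_{2n}(\C)$, $Sp_{2n}(\C)$ or $SO_{2n+1}(\C)$, and set $\eta=0$, $1$ or $2$ respectively. The Weyl group $W$ equals $W_n$, except that it has index two when $\eta=0$. For $e$ nilpotent, we normalize the Springer action so that $H_0(\BB_e)$ is trivial. For a character $\rho$ of the component group of the centralizer of $e$, put
\[\HH_{e,\rho}=\sgn\otimes\bigoplus_{d\ge0}H_{2\dim\BB_e-2d}(\BB_e,\C)_\rho .\]
This is a $\C[\xx]\rtimes W$-module graded by $d$. There is no odd homology. The degree zero parts of the nonzero $\HH_{e,\rho}$ run once through the irreducible $W$-modules, and we say that each of these \emph{belongs} to the orbit of $e$.

We write $\HH_\mu$ for the module whose degree zero part is the restriction of $V_\mu$ to $W$. If $\eta=0$ and $\mu^0=\mu^1$, this restriction has two summands, and $\HH_\mu$ is the sum of the two corresponding modules. For $\eta=0$, Proposition \ref{prop:iso} will extend the action on $\HH_\mu$ to $W_n$. Until then, its character is taken on $W$.

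The \emph{levels} of a bipartition $\lambda=(\alpha,\beta)$ of $n$ are the integers
\begin{equation}\label{eq:levels}
a_i=\alpha_i-2i,\qquad b_i=\beta_i-2i+\eta\qquad(i\ge1).
\end{equation}
Up to a shift, they are the entries of Lusztig's symbol of $(\beta,\alpha)$. Let $L_k(\lambda)$ be the sum of the $k$ largest levels, counted with multiplicity, and define the finite sum
\[\ba(\lambda)=\sum_{k\ge1}\bigl(L_k(\varnothing)+n-L_k(\lambda)\bigr).\]

\begin{thm}[Lusztig, Shoji]\label{thm:LS}
\leavevmode
\begin{enumerate}
\item[(a)] If a summand of $V_\mu$ belongs to the orbit of $e$, then $\dim\BB_e=\ba(\mu')$.
\item[(b)] The constituents of $\HH_{e,\rho}$ in positive degree belong to orbits of larger dimension.
\item[(c)] The graded characters of $\HH_{e,\rho}$ and $\HH_{e',\rho'}$ are orthogonal for $\langle\,,\rangle_t$ unless $e$ and $e'$ are conjugate.
\end{enumerate}
\end{thm}

Part (a) is the description of the Springer correspondence by symbols \cite{Lu1}; see also \cite{GM,Sh2}. Parts (b) and (c) are the triangularity and orthogonality of Green functions \cite{Sh1}, \cite[\S24]{Lu2}.

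\begin{thm}[Kato {\cite[\S3]{Kat}}]\label{thm:kato}
The module $\HH_{e,\rho}$ is generated by its degree zero part $V$. Suppose a graded $\C[\xx]\rtimes W$-module is generated by a copy of $V$ in degree zero, and its constituents in positive degree all belong to orbits of dimension larger than that of the orbit of $e$. Then it is a quotient of $\HH_{e,\rho}$.
\end{thm}

\subsection{Demazure Crystals}

Let $B(\Lambda)$ be the highest weight crystal of $\widehat{\mathfrak{sl}}_N$ with highest element $\uu_\Lambda$ and operators $\tilde e_i,\tilde f_i$ for $i\in\Z/N$. We use Kashiwara's convention for tensor products. For a subset $X$ of a crystal and $J\subsetneq\Z/N$, let $\FF_JX$ be the closure of $X$ under the $\tilde f_i$ with $i\in J$. For a reduced word $w=s_{i_1}\cdots s_{i_k}$, the \emph{Demazure crystal} is $B_w=\FF_{i_1}\cdots\FF_{i_k}\{\uu_\Lambda\}$.

A \emph{Demazure set} is a finite union of Demazure crystals inside a disjoint union of highest weight crystals. We use three facts.
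\begin{enumerate}
\item[(D1)] A Demazure set meets each $i$-string in nothing, in its top element, or in the whole string. Also $\FF_iB_w=B_{\max(w,s_iw)}$ \cite{Kas}.
\item[(D2)] For each $b\in B(\Lambda)$ there is an affine permutation $\iota(b)$ such that $b\in B_w$ if and only if $\iota(b)\le w$ in Bruhat order \cite{Lit,Kas}.
\item[(D3)] If $X$ is a Demazure set, so is $\uu_\Lambda\otimes X$ \cite{LLM,Jos}.
\end{enumerate}

\subsection{Fock Spaces and Canonical Bases}

A \emph{bead set} of charge $p$ and size $|\nu|$ is a set $\{p+\nu_i-i+1:i\ge1\}\subset\Z$, where $\nu$ is a partition. The \emph{vacuum} is $\Z_{\le p}$. The bead sets $b$ of charge $p$ index a basis $|b\rangle$ of the Fock space, in which the vacuum generates the irreducible $U_q(\widehat{\mathfrak{sl}}_N)$-module $V(\Lambda_p)$. At $q=1$, the generator $F_i$ is the sum of all ways to move a bead from a position $j\equiv i$ to an empty position $j+1$, and $E_i$ is the sum of the reverse moves.

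A \emph{configuration} is a tuple of bead sets. Its crystal structure is as follows \cite{MM}. Read the bead sets in order, and in each one read the $j\equiv i$ in increasing order. Write $+$ if there is a bead at $j$ but not at $j+1$, and $-$ in the opposite case. Cancel adjacent pairs $+-$ repeatedly. Then $\tilde f_i$ changes the leftmost remaining $+$, and $\tilde e_i$ changes the rightmost remaining $-$. The component of a single vacuum is $B(\Lambda_p)$. It consists of the bead sets in which consecutive beads are at distance at most $N$.

For bead sets of equal charge, write $b\prec b'$ if $b$ has smaller size, or if the sizes agree and the least element of the symmetric difference lies in $b$. Order configurations by comparing the first bead sets in which they differ.

\begin{thm}[{\cite{LLT}, \cite[\S27.3]{Lu3}, \cite{BW}}]\label{thm:can}
The module $V(\Lambda_{p_1})\otimes\dots\otimes V(\Lambda_{p_k})$ is a based module, with canonical basis $G(b)$ indexed by $B(\Lambda_{p_1})\otimes\dots\otimes B(\Lambda_{p_k})$. If $\uu$ is a vacuum, then $G(\uu\otimes b)=|\uu\rangle\otimes G(b)$. Moreover
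\begin{equation}\label{eq:tri}
G(b)\in|b\rangle+\sum_{b'\prec b}\Z[q^{\pm1}]\,|b'\rangle .
\end{equation}
\end{thm}

We indicate how \eqref{eq:tri} follows from the cited statements. For one factor, after transposing the partitions of \cite{LLT}, the other terms have the same size as $b$ and dominate it, so they precede it. For several factors, $G(b_1\otimes b_2)-G(b_1)\otimes G(b_2)$ is a combination of terms whose first factor has higher weight than $b_1$, and hence smaller size. (The factors are written in the opposite order in \cite{Lu3,BW}.)

Let $\langle X\rangle$ be the $\Z[q^{\pm1}]$-span of the $G(b)$ with $b\in X$. Call a Demazure set $X$ \emph{closed} if $\langle X\rangle$ is stable under every $E_j$. Unions of closed sets are closed, and $\uu\otimes X$ is closed when $X$ is. The next lemma is Kashiwara's argument from \cite[\S3]{Kas}.

\begin{lem}\label{lem:closed}
If $X$ is closed, then $\langle\FF_iX\rangle=\sum_kF_i^{(k)}\langle X\rangle$, and $\FF_iX$ is closed.
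\end{lem}

\begin{proof}
Let $N_l$ be the span of the $G(b)$ with $b\in\FF_iX$ on an $i$-string of length at least $l$. We show by descending induction that $N_l$ is stable under $E_i$ and the $F_i^{(k)}$, and lies in $\sum_kF_i^{(k)}\langle X\rangle$.

Let $b$ be the top of a string of length $l$ in $\FF_iX$, so $b\in X$ by (D1). The vector $E_iG(b)\in\langle X\rangle$ has $i$-weight $l+2$, so it lies in $N_{l+1}$. The quotient by $N_{l+1}$ is a based $U_q(\mathfrak{sl}_2)$-module in which $G(b)$ is a highest weight vector. There $F_i^{(k)}G(b)$ is integral, bar-invariant and congruent to $\tilde f_i^kb$ modulo $q$, so it equals $G(\tilde f_i^kb)$. This completes the induction. Stability under the other $E_j$ holds because they commute with $F_i$.
\end{proof}

\section{Tableaux Construction for $\HH_\mu$}\label{sec:tab}

Fix a bipartition $\mu$ of $n$ and write $\lambda=\mu'=(\alpha,\beta)$. The rows and columns of $\mu^c$ have \emph{color} $c$. Rows are nonempty, but we allow empty columns: $(c,i)$ denotes the $i$th column of $\mu^c$ for any $i\ge1$. The column $(0,i)$ has height $\alpha_i$ and level $a_i$, and the column $(1,i)$ has height $\beta_i$ and level $b_i$.

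\begin{defn}
Consider all columns whose level is at least the smallest level of a nonempty column. A \emph{schedule} is a list of these columns in weakly decreasing order of level.
\end{defn}

The columns of a given level form a \emph{stage}. A stage is either a single column or a \emph{tie} between two columns of different colors. Schedules differ only in the order within the ties.

Order the rows of $\mu$ so that rows ending at an earlier stage come first, and fix any order among rows ending at the same stage. Order the letters $C_d$ first by $C$ and then by $d$. If $C$ has color $c$, the \emph{side} of $C_d$ is $c+d$ modulo $2$. In a bitableau $S$ of letters, we always require the entries of $S^c$ to have side $c$. For a word $\ww$, let $P(\ww)$ be the pair of Schensted insertion tableaux of its subwords of side $0$ and side $1$.

\begin{defn}\label{def:cat}
Let $p=(c,i)$ be a column of $\mu$, and let $K$ be the first column of $S^c$, which may be empty. The \emph{catabolism} $\cat_p(S)$ is defined if the letters of degree zero in $K$ are exactly the $C_0$ for the rows $C$ that meet $p$. It is computed as follows.
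\begin{enumerate}
\item Remove $K$ from $S^c$ and discard its letters of degree zero.
\item Lower the degree of each remaining letter of $K$ by one.
\item Row insert these letters into $S^{1-c}$, from largest to smallest.
\end{enumerate}
Let $\Sigma_\mu$ be the set of $S$ such that $\cat_{p_r}\cdots\cat_{p_1}(S)$ is defined and empty for at least one schedule $p_1,\dots,p_r$.
\end{defn}

Every $S\in\Sigma_\mu$ has \emph{content} $\mu$, meaning that each row $C$ is used $|C|$ times.

Let $\MM_\mu$ be the vector space with basis $[\ww]$, indexed by the words of content $\mu$. It is a graded $\C[\xx]\rtimes W_n$-module. The group $\sym_n$ permutes positions, $\epsilon_h$ acts by $(-1)^c$ where $c$ is the side of the $h$th letter, and $x_h$ raises the degree of the $h$th letter by one. The degree zero part of $\MM_\mu$ is the tabloid module of shape $\mu$, which maps onto $V_\mu$ uniquely up to a scalar. Extending this map $\C[\xx]$-linearly gives
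\begin{equation}\label{eq:map}
\MM_\mu\to\HH_\mu,\qquad[\ww]\mapsto m_\ww .
\end{equation}

\begin{example}\label{ex:33}
\ytableausetup{boxsize=1.5em,centertableaux}
Let $G=Sp_6$ and let $e$ have Jordan type $(3,3)$, so $\mu=((1,1),(1))$. There are rows $A<B$ of color $0$ and a row $C>B$ of color $1$. The only stage is the tie between $(0,1)$ and $(1,1)$. The set $\Sigma_\mu$ consists of
\[
\left(\ytableaushort{{B_0},{A_0}}\,,\ \ytableaushort{{C_0}}\right),\quad
\left(\ytableaushort{{C_1},{B_0},{A_0}}\,,\ \varnothing\right),\quad
\left(\ytableaushort{{B_0}}\,,\ \ytableaushort{{C_0},{A_1}}\right),\quad
\left(\varnothing\,,\ \ytableaushort{{C_0},{B_1},{A_1}}\right).
\]
For the third one, $\cat_{(1,1)}$ discards $C_0$ and inserts $A_0$ into $B_0$. Then $\cat_{(0,1)}$ discards the resulting column. The words in Theorem A are
\begin{gather*}
C_0B_0A_0,\quad B_0C_0A_0,\quad B_0A_0C_0,\\
C_1B_0A_0,\quad B_0C_0A_1,\quad C_0B_0A_1,\quad C_0A_1B_0,\qquad C_0B_1A_1.
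\end{gather*}
Thus $H_4,H_2,H_0$ have dimensions $3,4,1$. In particular $H^*(\BB_e)$ is not a quotient of $\C[x_1,x_2,x_3]$.
\end{example}

\section{Combinatorial Constructions}\label{sec:comb}

We now realize $\Sigma_\mu$ as the set of highest weight elements of a Demazure set. Let $r$ be the length of a schedule, fix $M\ge n+r+2$, and put $N=2M$. A row $C$ of color $c$ will carry a bead set of charge $p_C=cM+|C|$.

If an initial part of a schedule has $i$ columns of color $0$ and $j$ of color $1$, its \emph{state} is $(u,v)=(i,M+j)$. A state cuts $\Z$ into \emph{windows}
\[I_0=(u,v],\qquad I_1=(v,u+N],\qquad I_{k+2}=I_k+N,\]
each with more than $n$ elements. Let $J_{u,v}$ be the set of residues other than $u$ and $v$, and write $\FF_{u,v}=\FF_{J_{u,v}}$.

A configuration is \emph{in state} $(u,v)$ if its bead sets of color $0$ contain $\Z_{\le u}$ and those of color $1$ contain $\Z_{\le v}$. This condition is preserved by $\tilde e_i$ and $\tilde f_i$ for $i\in J_{u,v}$. In such a configuration, a bead in $I_{c+d}$ of a row $C$ of color $c$, with $d\ge0$, is labelled by the letter $C_d$. For $u<j\le u+N$, let $K_j$ be the set of labels at positions congruent to $j$ modulo $N$, read as a decreasing word. Define
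\[P_{u,v}(b)=\bigl(P(K_{u+1}\cdots K_v),\ P(K_{v+1}\cdots K_{u+N})\bigr),\]
where $P$ is Schensted insertion.

For $j\in J_{u,v}$, the signature rule matches letters of $K_{j+1}$ with weakly smaller letters of $K_j$, and $\tilde e_j,\tilde f_j$ move an unmatched letter. These are the jeu de taquin slides between two adjacent columns; see \cite{vL}. So $P_{u,v}$ is constant on $J_{u,v}$-components. In the highest weight element of a component, the $K_j$ are the columns of $P_{u,v}$.

\begin{defn}
Number the stages $1,\dots,\ell$. We define subsets $X_k$ of the ordered tensor product of the $B(\Lambda_{p_C})$ over the rows $C$ that end after stage $k$. Let $X_\ell$ be a point. Given $X_k$, let $X_k^+$ be obtained by tensoring on the left with the vacua of the rows that end at stage $k$. If $(u,v)$ is the state before stage $k$, set
\[X_{k-1}=\begin{cases}
\FF_{u,v}X_k^+&\text{if stage $k$ is a single column,}\\
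\FF_{u,v}\FF_{u+1,v}X_k^+\ \cup\ \FF_{u,v}\FF_{u,v+1}X_k^+&\text{if stage $k$ is a tie.}
\end{cases}\]
\end{defn}

By (D1), (D3) and Lemma \ref{lem:closed}, all these sets are closed Demazure sets. Let $(u',v')$ be the state after stage $k$. The new vacua in $X_k^+$ are $\Z_{\le u'}$ or $\Z_{\le v'}$, and they contribute no signs for $i\in J_{u',v'}$. It follows inductively that $X_k$ and $X_k^+$ consist of configurations in state $(u',v')$ and are stable under $\FF_{u',v'}$.

\begin{prop}\label{prop:cat}
A configuration $b$ in state $(0,M)$ lies in $X_0$ if and only if $P_{0,M}(b)\in\Sigma_\mu$.
\end{prop}

\begin{proof}
Let $(u,v)$ be the state before stage $k$, and let $b$ be a configuration in this state, indexed by the rows that end at stage $k$ or later. We show by descending induction that $b\in X_{k-1}$ if and only if $P_{u,v}(b)$ is emptied by the stages $k,\dots,\ell$ of some schedule.

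Let $\bar b$ be the $J_{u,v}$-highest weight element in the component of $b$. A Demazure set $X$ is closed under all $\tilde e_i$, so $b\in\FF_{u,v}X$ if and only if $\bar b\in X$.

Suppose the next column is $p=(0,u+1)$; the other color is symmetric. The element $\bar b$ is in state $(u+1,v)$ exactly when every row meeting $p$ has a bead at $u+1$. This says that $\cat_p$ is defined on $P_{u,v}(b)$. In that case the rows ending at $p$ carry vacua. The change of state moves each position congruent to $u+1$ from the start of its window to the end of the previous window. The corresponding labels therefore lose one degree, and those of degree zero disappear. Hence
\[P_{u+1,v}(\bar b)=\cat_p\bigl(P_{u,v}(b)\bigr).\]
This proves the inductive step for a single column. For a tie, apply the argument twice to each of the two sets in the union. They correspond to the two orders of the tie.
\end{proof}

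To count the union at a tie, we need the intersection.

\begin{lem}\label{lem:tie}
If $X$ is a Demazure set with $\FF_{u+1,v+1}X=X$, then
\[\FF_{u,v}\FF_{u+1,v}X\ \cap\ \FF_{u,v}\FF_{u,v+1}X=\FF_{u,v}X.\]
\end{lem}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $W_{u,v}$ be the parabolic subgroup generated by $J_{u,v}$, and let $m_{u,v}(y)$ be the shortest element of $W_{u,v}\,y$. The lifting property of Bruhat order says that $y\le\max(w,s_iw)$ if and only if $\min(y,s_iy)\le w$. So by (D1) and (D2), for any state $(u',v')$,
\[b\in\FF_{u,v}\FF_{u',v'}\FF_{u+1,v+1}B_w\iff m_{u+1,v+1}\,m_{u',v'}(y)\le w,\qquad y=m_{u,v}(\iota(b)).\]
It therefore suffices to show that $m_{u+1,v}(y)$ or $m_{u,v+1}(y)$ lies in $W_{u+1,v+1}\,y$.

Let $\pi=y^{-1}:\Z\to\Z$. It is increasing on $(u,v]$ and on $(v,u+N]$, and each map $m_{u',v'}$ sorts its values on the windows of $(u',v')$. If $\pi(u+1)<\pi(v+1)$, then $m_{u,v+1}$ only rearranges the positions $(u+1,v+1]$ and their translates. Otherwise $\pi(v+1)<\pi(u+1)<\pi(u+N+1)$, and $m_{u+1,v}$ only rearranges the positions $(v+1,u+N+1]$ and their translates. In both cases the rearrangement lies in $W_{u+1,v+1}$.
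\end{proof}

Write $\Omega[Y]=\sum_kh_k[Y]$, and let $\mathrm{CT}$ denote the constant term in the variables $w,\bar w$. Define operators on symmetric functions in $Y$ and $Z$ by
\begin{align*}
\bH^0_mF&=\mathrm{CT}\ w^m\,\Omega[Y/w]\,F[Y-w,\,Z+tw],\\
\bH^1_{m'}F&=\mathrm{CT}\ \bar w^{m'}\,\Omega[Z/\bar w]\,F[Y+t\bar w,\,Z-\bar w],\\
\bD_{m,m'}F&=\mathrm{CT}\ w^m\bar w^{m'}\,\Omega[Y/w+Z/\bar w]\,F[Y-w+t\bar w,\,Z+tw-\bar w],\\
\bT_{m,m'}&=\bH^0_m\bH^1_{m'}+\bH^1_{m'}\bH^0_m-\bD_{m,m'}.
\end{align*}
To a stage consisting of one column of color $c$ and height $m$, attach $\bH^c_m$. To a tie with heights $m,m'$ in colors $0,1$, attach $\bT_{m,m'}$. Let $Q_\lambda$ be the product of these operators, with the first stage on the left, applied to $1$.

\begin{prop}\label{prop:count}
We have $\sum_{S\in\Sigma_\mu}t^{\deg(S)}s_{\sh(S)'}=Q_\lambda$.
\end{prop}

\begin{proof}
For a set $X$ of configurations in state $(u,v)$, put
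\[\ch_{u,v}X=\sum_{b\in X}t^{\deg P_{u,v}(b)}\prod_{h=1}^{v-u}y_h^{|K_{u+h}|}\prod_{h=1}^{u+N-v}z_h^{|K_{v+h}|}.\]
By Proposition \ref{prop:cat}, the left side of the identity is $\ch_{0,M}X_0$.

If $X$ is a Demazure set, (D1) shows that $\FF_i$ acts on $\ch_{u,v}X$ by the Demazure operator for each $i\in J_{u,v}$. So $\FF_{u,v}$ acts by the Weyl symmetrizer in $Y$ and $Z$. This sends $y_1^iz_1^jG$ to $h_i[Y]h_j[Z]G$ whenever $G$ is symmetric.

Suppose $\ch_{u+1,v}X=F$ is symmetric, and the column $(0,u+1)$ has height $m$. The relabelling described in the proof of Proposition \ref{prop:cat} gives
\[\ch_{u,v}X=y_1^mF[Y-y_1,\,Z+ty_1],\qquad\text{so}\qquad\ch_{u,v}\FF_{u,v}X=\bH^0_mF.\]
In the same way, a change of state from $(u,v+1)$ gives $\bH^1_{m'}$, and a change from $(u+1,v+1)$ gives $\bD_{m,m'}$. At a tie, inclusion--exclusion and Lemma \ref{lem:tie} give $\bT_{m,m'}$. The result follows by induction on the stages.
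\end{proof}

\section{Frobenius Character of $\HH_\mu$}\label{sec:frob}

We show that $Q_\lambda$ has the triangularity and orthogonality of Theorem \ref{thm:LS}. For the sake of induction, the definitions of the levels and of $Q_\lambda$ are used here for every integer $\eta$.

\begin{prop}\label{prop:up}
The difference $Q_\lambda-s_\lambda$ is a combination, with coefficients in $t\Z[t]$, of $s_\kappa$ with $\ba(\kappa)<\ba(\lambda)$.
\end{prop}

\begin{proof}
Fix a schedule. Composing the substitutions in the corresponding product of operators $\bH^c_m$ gives
\[\prod(1-tR_{pp'})^{-1}s_\lambda .\]
The product is over columns of different colors with $p$ before $p'$. The raising operator $R_{pp'}$ adds $1$ to the part of $\lambda$ indexed by $p$ and subtracts $1$ from the part indexed by $p'$. Schur functions of integer vectors are defined by the Jacobi--Trudi determinant. Using $\bD_{m,m'}$ at a tie omits the factor of that pair. So $Q_\lambda$ is a signed sum of such expressions, and the signs add up to $1$.

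A nonconstant monomial in the $R_{pp'}$ weakly increases the sum of the parts over each initial segment of the schedule, and strictly increases one such sum. Straightening the determinants can only increase these sums further. The initial segments carry the largest levels of $\lambda$. Hence each resulting $s_\kappa$ has $L_k(\kappa)\ge L_k(\lambda)$ for all $k$, with a strict inequality for some $k$.
\end{proof}

For $x,y\ge0$, call the levels $a_1,\dots,a_x,b_1,\dots,b_y$ \emph{chosen}. Let $\inv(x,y)$ be the number of pairs consisting of an unchosen level and a strictly smaller chosen level. With $|\gamma|_x=\gamma_1+\dots+\gamma_x$, set
\[\Gamma(x,y)=|\alpha|_x+|\beta|_y+\inv(x,y).\]

\begin{lem}\label{lem:step}
Suppose $a_1\ge b_1$. Then
\[\Gamma(x+1,y)-\Gamma(x,y)\le\begin{cases}\alpha_1+x-y&\text{if $a_1>b_1$ or $x\ge y$,}\\ \alpha_1+x-y+1&\text{always.}\end{cases}\]
The same holds with the two colors exchanged.
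\end{lem}

\begin{proof}
Let $g$ count the $j$ with $b_j>a_{x+1}$, and let $g'\le g+1$ count those with $b_j\ge a_{x+1}$. The left side equals
\[\alpha_{x+1}+\max(g-y,0)-\max(y-g',0).\]
This is at most $\alpha_{x+1}+g'-y$, and also at most $\alpha_{x+1}+\max(g-y,0)$. Put $d=\alpha_1-\alpha_{x+1}$. Then
\[b_{x+d+1}\le b_1-2x-2d\le a_{x+1}-(a_1-b_1).\]
So $g\le x+d$, and $g'\le x+d$ if $a_1>b_1$. The stated bounds follow.
\end{proof}

\begin{lem}\label{lem:bound}
If $s_{(\gamma,\delta)}$ occurs in $\vartheta Q_\lambda$, then $|\gamma|_x+|\delta|_y\le\Gamma(x,y)$ for all $x,y\ge0$.
\end{lem}

\begin{proof}
Let $\bS^0_mG=\mathrm{CT}\,w^m\Omega[Y/w]G[Y-w,Z]$ be the Bernstein operator in $Y$, and let $\bS^1_m$ be the one in $Z$. The operator $\bT_{m,m'}$ is given by the formula for $\bD_{m,m'}$ with the extra factor
\[\frac1{1-tw/\bar w}+\frac1{1-t\bar w/w}-1=\frac{1-t^2}{(1-tw/\bar w)(1-t\bar w/w)}.\]
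Direct substitution now gives, as power series in $t$,
\begin{align}
\vartheta\bH^0_mF&=\sum_{k\ge0}(-t)^k\,\bS^0_{m-k}\bigl(e_k[Z]\,\vartheta F\bigr),\label{eq:H}\\
\vartheta\bT_{m,m'}F&=(1-t^2)\sum_{k,k'\ge0}(-t)^{k+k'}\,\bS^0_{m-k}\bS^1_{m'-k'}\bigl(e_k[Z]\,e_{k'}[Y]\,\vartheta F\bigr).\label{eq:T}
\end{align}
In \eqref{eq:T} the two denominators are produced by the identity
\[\sum_k(-t/w)^ke_k[Z-\bar w]=\frac{\Omega[-tZ/w]}{1-t\bar w/w}\]
and its counterpart in the other color.

By the straightening rule, $\bS_ms_{\bar\gamma}$ is zero or $\pm s_\gamma$, where
\[\gamma=(\bar\gamma_1-1,\dots,\bar\gamma_{i-1}-1,\ m+i-1,\ \bar\gamma_i,\dots)\]
for some $i$. So for each $x$, one of the following holds:
\[\text{(i) } x\ge1\text{ and }|\gamma|_x=m+|\bar\gamma|_{x-1},\qquad\qquad\text{(ii) }|\gamma|_x=|\bar\gamma|_x-x.\]
Multiplication by $e_k$ adds at most $\min(k,x)$ cells to the first $x$ rows.

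We induct on the number of stages. The case $\lambda=\varnothing$ is clear. Deleting the first stage leaves the stages of a smaller bipartition, for a shifted value of $\eta$. Let $\Gamma^-$ be its function, and put $\Sigma=|\gamma|_x+|\delta|_y$.

Suppose the first stage is a single column, say $a_1>b_1$. Then $\Gamma^-(x,y)=\Gamma(x+1,y)-\alpha_1$. Apply \eqref{eq:H}. In case (i) we get $\Sigma\le(\alpha_1-k)+\Gamma^-(x-1,y)+k=\Gamma(x,y)$. In case (ii) we get $\Sigma\le\Gamma^-(x,y)-x+y$, which is at most $\Gamma(x,y)$ by Lemma \ref{lem:step}.

Suppose $a_1=b_1$. Then $\Gamma^-(x,y)=\Gamma(x+1,y+1)-\alpha_1-\beta_1$. Apply \eqref{eq:T}. Up to symmetry there are three cases.
\begin{itemize}
\item If (i) holds for both $\gamma$ and $\delta$, then $\Sigma\le\alpha_1+\beta_1+\Gamma^-(x-1,y-1)=\Gamma(x,y)$.
\item If (ii) holds for $\gamma$ and (i) for $\delta$, then
\[\Sigma\le\Gamma^-(x,y-1)+(k'-x)+(\beta_1-k')+(y-1)=\Gamma(x+1,y)-\alpha_1-x+y-1.\]
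This is at most $\Gamma(x,y)$ by Lemma \ref{lem:step}.
\item If (ii) holds for both, then $\Sigma\le\Gamma^-(x,y)$. We may assume $x\ge y$. Lemma \ref{lem:step} gives
\begin{align*}
\Gamma(x+1,y)-\Gamma(x,y)&\le\alpha_1+x-y,\\
\Gamma(x+1,y+1)-\Gamma(x+1,y)&\le\beta_1+y-x.
\end{align*}
Adding these gives $\Gamma^-(x,y)\le\Gamma(x,y)$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:down}
If $\ba(\kappa)<\ba(\lambda)$, then $\langle Q_\lambda,s_\kappa\rangle_t=0$.
\end{prop}

\begin{proof}
Let $\Lambda(x,y)$ be the sum of the chosen levels of $\lambda$. We claim that
\[\Lambda(x,y)+\inv(x,y)\le L_{x+y}(\lambda).\]
This is clear if $\inv(x,y)=0$. Otherwise, by symmetry, we may assume $d=a_{x+1}-b_y>0$. Replacing $(x,y)$ by $(x+1,y-1)$ raises $\Lambda$ by $d$. It destroys one inversion for the pair $(a_{x+1},b_y)$, and one for each level strictly between them. Levels of one color differ by at least $2$, so at most $1+2\lfloor(d-1)/2\rfloor\le d$ inversions are destroyed. Thus $\Lambda+\inv$ does not decrease, and repeating this step proves the claim.

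If $s_\kappa$ occurs in $\vartheta Q_\lambda$, then Lemma \ref{lem:bound} and the claim give $L_k(\kappa)\le L_k(\lambda)$ for all $k$. Hence $\ba(\kappa)\ge\ba(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $\mathcal V$ be the $\mathbb Q(t)$-span of the irreducible characters of $W$ that belong to orbits with $\dim\BB_e<\ba(\lambda)$. By Theorem \ref{thm:LS}(b), $\mathcal V$ is also spanned by the graded characters of the $\HH_{e,\rho}$ for those orbits. So by Theorem \ref{thm:LS}, the graded character of $\HH_\mu$ lies in $s_\mu+\mathcal V$ and is orthogonal to $\mathcal V$.

By Propositions \ref{prop:up} and \ref{prop:down}, $\omega Q_\lambda$ has the same two properties. When $\eta=0$ we restrict it to $W$ and use Frobenius reciprocity, noting that $\ba$ is then invariant under exchanging the two components of a bipartition.

The form $\langle\,,\rangle_t$ is nondegenerate on $\mathcal V$, because its Gram matrix is the identity at $t=0$. So the two characters are equal. Now apply Proposition \ref{prop:count}.
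\end{proof}

\section{Descent Basis}\label{sec:des}

\subsection{Proof of Basis}

From now on we set $q=1$. Let $\DD$ be the complex span of the $G(b)$ with $b\in X_0$. By Lemma \ref{lem:closed}, it is built by alternately tensoring with vacua and applying the $F_i$ with $i\in J_{u,v}$, and then summing over schedules. Thus it is a sum of generalized Demazure modules in the sense of \cite{LLM}. It lies in the span of the configurations in state $(0,M)$. It is stable under all $E_i$, and under the $F_i$ with $i\not\equiv0,M$.

Introduce anticommuting variables $\theta_{h,C_d}$ for $1\le h\le M$, standing for a bead of the row $C$ of color $c$ at position $(c+d)M+h$. Identify a configuration in state $(0,M)$ with the product of the variables of its labelled beads, ordered by row and then by position. The above operators then act as derivations.

The $E_i,F_i$ with $i\not\equiv0,M$ generate $\mathfrak{sl}_M\times\mathfrak{sl}_M$. The two factors act on the index $h$, for letters of side $0$ and side $1$ respectively. Each $G(b)$ is a weight vector for $\widehat{\mathfrak{sl}}_N$, so all its terms have the same degree and the same numbers $|K_j|$. Therefore $\DD$ is a graded polynomial representation of $GL_M\times GL_M$. Its character is $\ch_{0,M}X_0=Q_\lambda$.

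For a word $\ww=w_1\cdots w_n$, let $\theta_\ww=\theta_{1,w_1}\cdots\theta_{n,w_n}$. Let $\DD^\circ$ be the \emph{multilinear part} of $\DD$, that is, its intersection with the span of the $\theta_\ww$. We pair $\MM_\mu$ with $\DD^\circ$ by letting $[\ww]$ extract the coefficient of $\theta_\ww$.

\begin{prop}\label{prop:iso}
The map \eqref{eq:map} is surjective, and its kernel is the annihilator of $\DD^\circ$. This kernel is stable under $W_n$.
\end{prop}

\begin{proof}
We first check that the annihilator is a $\C[\xx]\rtimes W_n$-submodule. A permutation matrix $\sigma\in\sym_n$, placed diagonally in $GL_M\times GL_M$, sends $\theta_\ww$ to $\sgn(\sigma)\theta_{\sigma\ww}$. The transpose of $\epsilon_h$ is given by a diagonal matrix in the second factor. The transpose of $x_h$ is the derivation
\[\theta_{h,C_d}\mapsto\theta_{h,C_{d-1}},\qquad\theta_{h,C_0}\mapsto0,\]
which kills the variables with other first index. It moves a bead down by $M$ from a position congruent to $h$ or to $h+M$ modulo $N$. Each of these two moves is an iterated commutator of $M$ consecutive operators $E_i$. So all these operators preserve $\DD^\circ$.

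Let $\HH'$ be the quotient of $\MM_\mu$ by the annihilator. It is dual to $\DD^\circ$. By Schur--Weyl duality and the sign above, $\Frob_t(\HH')=\omega Q_\lambda$. By Section \ref{sec:frob}, $\HH'$ and $\HH_\mu$ have the same graded character. Like $\MM_\mu$, the module $\HH'$ is generated by its degree zero part, which is $V_\mu$.

Theorem \ref{thm:kato}, applied to each $W$-summand of $V_\mu$, gives a surjection $\HH_\mu\to\HH'$. It is an isomorphism by dimension. We may scale it on each summand so that it commutes with the two maps from $\MM_\mu$ in degree zero. It then commutes with them in all degrees.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $b_\ww$ be the configuration with $|b_\ww\rangle=\pm\theta_\ww$. Then $P_{0,M}(b_\ww)=P(\ww)$. By Proposition \ref{prop:cat}, the space $\DD^\circ$ has the basis $\{G(b_\ww):P(\ww)\in\Sigma_\mu\}$. By \eqref{eq:tri}, the matrix of pairings between this basis and $\{[\ww]:P(\ww)\in\Sigma_\mu\}$ is triangular with diagonal entries $\pm1$. The theorem follows from Proposition \ref{prop:iso}.
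\end{proof}

\begin{rem}\label{rem:even}
Let $\eta=0$ and $\mu^0=\mu^1$. The element $\epsilon_1$ exchanges the two summands of $\HH_\mu$, so its fixed space projects isomorphically onto each of them. Hence the $m_\ww$ of Theorem A whose first letter has side $0$ project to a basis for each very even orbit.
\end{rem}

\subsection{A Determinantal Model}

\begin{defn}\label{def:det}
Let $\mathcal C$ be the set of columns in a schedule. Let $\mathcal N_\mu$ be the union, over all schedules, of the space of $\mathcal C\times\mathcal C$ matrices $\Xi$ such that $\Xi_{pp'}=0$ unless $p'$ precedes $p$ and has the other color. Take $\Xi\in\mathcal N_\mu$ and $\xi_1,\dots,\xi_n\in\C^{\mathcal C}$.

Then $\Delta_\ww(\Xi;\xi_1,\dots,\xi_n)$ is the determinant of the following matrix, indexed by the cells of $\mu$ and by $1\le h\le n$. For the cell in row $C$ and column $p$, the $h$th entry is $(\Xi^d\xi_h)_p$ if $w_h=C_d$, and is $0$ if $w_h$ uses another row.
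\end{defn}

\begin{proof}[Proof of Theorem D]
For a state $(u,v)$, let $E^0$ have basis $\mathbf e_j$ for $j>u$, and let $E^1$ have basis $\mathbf e_j$ for $j>v$. Any other $\mathbf e_j$ is read as zero. Define $z:E^0\to E^1$ by $\mathbf e_j\mapsto\mathbf e_j$, and $z:E^1\to E^0$ by $\mathbf e_j\mapsto\mathbf e_{j-N}$. The kernel of $z$ on $E^c$ is spanned by the window $I_c$. The group $GL(I_0)\times GL(I_1)$, acting periodically, commutes with $z$.

Fix a schedule through this state. A \emph{chain} is a choice of $\phi_p\in E^c$ for each remaining column $p$, where $c$ is its color, such that $z\phi_p$ lies in the span of the earlier vectors of the other color. The \emph{Pl\"ucker vector} of the chain is the tensor product, over the rows $C$, of the wedge of the $\phi_p$ for the remaining columns $p$ that meet $C$.

Suppose the first remaining column has color $0$. Its vector is killed by $z$. If this vector is nonzero, the group moves it to $\mathbf e_{u+1}$. If it is zero, then either the Pl\"ucker vector vanishes, or the column is empty and we may replace the vector by $\mathbf e_{u+1}$. Modulo $\mathbf e_{u+1}$, the other vectors form an arbitrary chain for the state $(u+1,v)$. The same holds in color $1$.

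So the span of the Pl\"ucker vectors is obtained from the span at the next state by tensoring with vacua and applying the group. By Lemma \ref{lem:closed}, this is the recursion that builds $\DD$. Hence $\DD$ is spanned by the Pl\"ucker vectors in state $(0,M)$, over all schedules.

In state $(0,M)$, the chain condition reads $z\phi_p=\sum_{p'}\Xi_{pp'}\phi_{p'}$ with $\Xi\in\mathcal N_\mu$. Its solutions are
\[\phi_p=\sum_{d\ge0}\sum_{h=1}^M(\Xi^d\xi_h)_p\,\mathbf e_{(c+d)M+h}\]
for arbitrary $\xi_1,\dots,\xi_M$. The coefficient of $\theta_\ww$ in the Pl\"ucker vector is $\Delta_\ww$, up to a sign independent of $\ww$. Therefore $\sum c_\ww\Delta_\ww=0$ if and only if $\sum c_\ww[\ww]$ annihilates $\DD^\circ$. Now apply Proposition \ref{prop:iso}.
\end{proof}

\section{Higher Specht Basis}\label{sec:specht}

\subsection{Proof of Basis}

Fix a shape $\nu$ and $T\in\SYT(\nu)$. Let $U$ be a filling of $\nu$ of content $\mu$, with letters of side $c$ in $\nu^c$. Write $w_1\cdots w_n=\ww(U,T)$, and let $j(h)$ be the index of the column of $T$ containing $h$. Define
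\[\theta_U=\theta_{j(1),w_1}\cdots\theta_{j(n),w_n}.\]
This is zero if a column of $U$ has a repeated letter. Otherwise $\theta_U=\pm|b_U\rangle$, where $b_U$ is the configuration whose sets $K_j$ are the columns of $U$. For $S\in\Sigma_\mu$ we have $b_S\in X_0$ by Proposition \ref{prop:cat}.

\begin{lem}\label{lem:rows}
Let $S$ be a bitableau, and let $U\ne S$ be obtained by permuting its letters within rows. If $\theta_U\ne0$, then $b_S\prec b_U$.
\end{lem}

\begin{proof}
Let $C_d$ be the smallest letter that occupies different cells in $S$ and $U$. The bead sets of the rows of $\mu$ before $C$ agree in $b_S$ and $b_U$.

In each row of $S$, the letters $C_0,C_1,\dots$ occupy the leftmost cells not taken by smaller letters. So the sum of their column indices is at least as large in $U$. This means that the bead set of $C$ has size at least as large in $b_U$ as in $b_S$.

For the same reason, the copies of $C_d$ move weakly to the right in each row, and at least one moves strictly. The beads of $C$ in lower windows do not move. So the least position at which the two bead sets of $C$ differ is occupied in $b_S$.
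\end{proof}

\begin{proof}[Proof of Theorem B]
Let $S\in\Sigma_\mu$ have shape $\nu$. Then $1_T$ fixes $m_{\ww(S,T)}$, and $\sigma F_T^S=F^S_{\sigma T}$ for $\sigma\in\sym_n$. By \eqref{eq:specht}, there is a homomorphism $\varphi_S:V_\nu\to\HH_\mu$ sending the standard Specht basis to the $F^S_{T'}$ with $T'\in\SYT(\nu)$.

We claim that the $F_T^S$, for fixed $T$ and varying $S$, are linearly independent. The $\varphi_S$ are then independent, so by Schur's lemma they are injective and their images form a direct sum. By Corollary C these images, over all shapes, exhaust $\HH_\mu$. So the claim implies the theorem.

For $S'\in\Sigma_\mu$ of shape $\nu$, apply to $G(b_{S'})$ the substitution
\[\theta_{j,w}\mapsto\sum_{h\text{ in column $j$ of }T^c}\theta_{h,w}\qquad(w\text{ a letter of side }c),\]
and let $g_{S'}$ be the multilinear part of the result. A polynomial representation of $GL_M\times GL_M$ is stable under all pairs of matrices and under projection to weight spaces. Hence $g_{S'}\in\DD^\circ$.

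The pairing of $[\ww(U,T)]$ with $g_{S'}$ is the coefficient of $\theta_U$ in $G(b_{S'})$, read as zero when $\theta_U=0$. Permuting the letters of $U$ within columns multiplies $\theta_U$ by the sign of the permutation. Therefore
\[\bigl\langle\varepsilon_T[\ww(S,T)],\,g_{S'}\bigr\rangle=|C(T)|\sum_{\sigma\in R(T)}\bigl(\text{coefficient of $\theta_{\sigma S}$ in $G(b_{S'})$}\bigr).\]
By \eqref{eq:tri}, $G(b_{S'})$ is supported on configurations $\preceq b_{S'}$. By Lemma \ref{lem:rows}, every nonzero $\theta_{\sigma S}$ has configuration $\succeq b_S$. So the pairing vanishes unless $b_S\preceq b_{S'}$. When $S=S'$, only the $\sigma$ with $\sigma S=S$ contribute, and they all contribute the same number $\pm1$.

The matrix of pairings is thus triangular with nonzero diagonal. The claim follows from Proposition \ref{prop:iso}.
\end{proof}

\begin{example}
In Example \ref{ex:33}, the second bitableau gives the single element
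\[\sum_{\tau\in\sym_3}\sgn(\tau)\,\tau\cdot\bigl(x_3\,m_{A_0B_0C_0}\bigr).\]
It spans the kernel of the map from $H_2(\BB_e)$ to the homology of the flag variety.
\end{example}

\subsection{Connection to Bases of the Coinvariant Algebra}

Let $e=0$ in type $B$ or $C$. Then $\mu=((n),\varnothing)$, and by Poincar\'e duality $\HH_\mu$ is the coinvariant algebra of $W_n$. There is only one row, so a word is a list of degrees $d_1\cdots d_n$, and $m_\ww=x_1^{d_1}\cdots x_n^{d_n}$.

List the positions as $h_1,\dots,h_n$ by increasing degree, going from left to right among equal degrees. Consecutive beads of $b_\ww$ are at distance at most $N$ exactly when $d_{h_1}\in\{0,1\}$ and
\[d_{h_{i+1}}-d_{h_i}\in\begin{cases}\{0,1\}&\text{if }h_{i+1}>h_i,\\ \{1,2\}&\text{if }h_{i+1}<h_i.\end{cases}\]
There are $2^nn!$ such words, so all of them occur in Theorem A. They are the signed analogues of cocharge words. Thus, up to conventions, Theorems A and B specialize to the signed descent basis of \cite{ABR} and to the higher Specht basis for $W_n$ of \cite{ATY}.

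\end{document}
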